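\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-group gradings on simple Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elduque's set grading on the split simple Lie algebra of type $D_{13}$ is shown to have three homogeneous components whose degrees violate the associative law. Hence it is not a group grading, over any field of characteristic not two.

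His non-group gradings for the types $D_n$, $n\equiv 1\pmod{12}$, are handled with the same two multiplication rules. Small variations give examples for $n\equiv 4\pmod{12}$, $n>4$, and on $\frso(m)$ for every $m\geq 10$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

This note gives a short and elementary proof of Elduque's theorem \cite{Eld21} that there are set gradings on simple Lie algebras which do not come from any group.

\smallskip

Let $\cL$ be a Lie algebra. A decomposition $\cL=\bigoplus_{s\in S}\cL_s$ into nonzero subspaces, its \emph{components}, is a \emph{set grading} if the bracket of any two components is contained in a component. It is \emph{realized as a (semi)group grading} by assigning to the components pairwise different elements of a (semi)group, their \emph{degrees}, in such a way that
\[
0\neq[\cL_{s_1},\cL_{s_2}]\subseteq\cL_{s_3}
\quad\Longrightarrow\quad
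\deg(\cL_{s_1})\deg(\cL_{s_2})=\deg(\cL_{s_3}).
\]
A \emph{non-group grading} is a set grading with no such realization in a group. Background may be found in \cite[Chapter 1]{EKmon}.

\smallskip

Patera and Zassenhaus \cite{PZ} claimed that a realization in a semigroup always exists. Elduque refuted this, first for a nilpotent algebra \cite{Eld06} and then for a semisimple one \cite{Eld09}. The remaining problem was recorded as \cite[Question 1.11]{EKmon}:
\begin{center}
\emph{Are all set gradings on finite-dimensional complex\\ simple Lie algebras group gradings?}
\end{center}
He settled it in \cite{Eld21}. To each Steiner system $S(2,4,n)$ he attached a set grading on the split simple Lie algebra of type $D_n$, over any field of characteristic not two. Its components are a Cartan subalgebra and subspaces of dimension two. He proved that it is a non-group grading for $n=13$, and more generally for $1<n\equiv 1\pmod{12}$.

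The proof in \cite{Eld21}, the only one known to us, starts from the pure gradings of Hesselink \cite{Hes}. The grading property is checked by means of a group grading on $D_4$. The automorphisms that are scalar on each component are then computed in terms of a sublattice of the root lattice, and the universal group of the grading is recovered from its characters. A further argument covers arbitrary fields.

\smallskip

The proof below needs none of these tools, and treats all fields at once. In Section \ref{se:set} the grading is written in a basis of Pauli matrices, where the grading property follows by multiplying matrix units. This basis also gives two rules for the degrees. Section \ref{se:D13} contains the main observation: for $n=13$, a two-line computation with these rules contradicts the associative law. Section \ref{se:Steiner} derives the infinite family from the same rules. The one outside result used there, as in \cite{Eld21}, is Hanani's theorem that the Steiner systems exist.

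The gradings in Theorems \ref{th:D13} and \ref{th:family} are Elduque's. So is the idea, used in Section \ref{se:Steiner}, of combining the relations given by all the lines through a point. Failures of associativity were used for non-simple algebras in \cite{Eld06,Eld09}; see also \cite{Zus}. The matrix identities of Section \ref{se:set} are standard, and are familiar from the Steinberg unitary Lie algebras of \cite{AF}.

\smallskip

In what follows, $\FF$ is any field of characteristic not two.

\section{Set gradings on orthogonal Lie algebras}\label{se:set}

Consider the basis $P=\{1,h,t,ht\}$ of $M_2(\FF)$, where
\[
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
t=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
As $h^2=t^2=1$ and $th=-ht$, the set $P$ is closed under multiplication up to sign. The involution $a^*=ta^{\top}t$ of $M_2(\FF)$ fixes $1$, $t$ and $ht$, and $h^*=-h$.

For $n\geq 4$, the split simple Lie algebra $\cL$ of type $D_n$ is the orthogonal Lie algebra of a sum of $n$ hyperbolic planes. The Gram matrix is $\operatorname{diag}(t,\ldots,t)$, so in terms of $2\times 2$ blocks
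\[
\cL=\bigl\{(a_{ij})\in M_n\bigl(M_2(\FF)\bigr)\mid a_{ji}=-a_{ij}^*\ \text{for all $i,j$}\bigr\}.
\]
Write $aE_{ij}$ for the matrix with block $a$ in position $(i,j)$ and zeros elsewhere. The block diagonal elements of $\cL$ form the usual Cartan subalgebra $\cH=\bigoplus_i\FF hE_{ii}$. For $i\neq j$, $a\in M_2(\FF)$ and $p\in P$, put
\[
X_{ij}(a)=aE_{ij}-a^*E_{ji},\qquad \cL_{ij}^p=\FF X_{ij}(p).
\]
Signs in the superscript are irrelevant and will be ignored. Since $p^*=\pm p$, we have $\cL_{ij}^p=\cL_{ji}^p$. The algebra $\cL$ is the direct sum of $\cH$ and the $\cL_{ij}^p$ with $i<j$ and $p\in P$.

\begin{lemma}\label{le:brackets}
For distinct indices $i,j,k,l$ and $p,q\in P$,
\[
[\cL_{ij}^p,\cL_{jk}^q]=\cL_{ik}^{pq},\qquad
[\cL_{ij}^p,\cL_{kl}^q]=0,\qquad
[\cL_{ij}^p,\cL_{ij}^q]\subseteq\cH,\qquad
[\cH,\cL_{ij}^p]=\cL_{ij}^{hp}.
\]
\end{lemma}

\begin{proof}
First, $[X_{ij}(p),X_{jk}(q)]=pqE_{ik}-q^*p^*E_{ki}=X_{ik}(pq)$. The second formula is clear, and the third holds because the bracket is block diagonal. Finally, $[hE_{ii},X_{ij}(p)]=X_{ij}(hp)$, the index $j$ plays the same role as $i$, and the remaining $hE_{kk}$ commute with $X_{ij}(p)$.
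\end{proof}

A \emph{Steiner system} $S(2,4,n)$ is a family $\frL$ of four-element subsets of $\{1,\ldots,n\}$, called \emph{lines}, such that each pair of points is contained in exactly one line. Given $\frL$, let $\Gamma_\frL$ be the direct sum decomposition of $\cL$ whose components are $\cH$ and the two-dimensional subspaces
\begin{equation}\label{eq:components}
\cL_{ij}^p\oplus\cL_{kl}^p,\qquad \{i,j,k,l\}\in\frL,\quad p\in P.
\end{equation}
Here each line is split into two pairs in all three possible ways.

\begin{proposition}\label{pr:set}
$\Gamma_\frL$ is a set grading.
\end{proposition}

\begin{proof}
We apply Lemma \ref{le:brackets}. Let $\cA=\cL_{ij}^p\oplus\cL_{kl}^p$ and $\cB$ be components as in \eqref{eq:components}. Then $[\cH,\cH]=0$, and $[\cH,\cA]=\cL_{ij}^{hp}\oplus\cL_{kl}^{hp}$ is a component. The space $[\cA,\cB]$ is the sum of four brackets of summands, and there are three cases.
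\begin{itemize}
\item $\cA$ and $\cB$ come from different lines. These share at most one point, so at most one of the four brackets is nonzero. Such a bracket is a single space $\cL_{uv}^{w}$, and so lies in a component.
\item They come from the same line, split in the same way. Then $[\cA,\cB]\subseteq\cH$.
\item They come from the same line, split in different ways. We may write $\cB=\cL_{jk}^q\oplus\cL_{il}^q$. Each of the four brackets is then $\cL_{ik}^{pq}$ or $\cL_{jl}^{pq}$, and the sum of these two spaces is a component.\qedhere
\end{itemize}
\end{proof}

Suppose that $\Gamma_\frL$ is realized as a semigroup grading, and let $d_{i,j}=d_{j,i}$ be the degree of the component that contains $\cL_{ij}^1$. The first formula of Lemma \ref{le:brackets} and the definition \eqref{eq:components} give the two rules
\begin{align}
d_{i,j}\,d_{j,k}&=d_{i,k}&&\text{for distinct $i,j,k$},\label{eq:triangle}\\
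d_{i,j}&=d_{k,l}&&\text{for $\{i,j,k,l\}\in\frL$}.\label{eq:line}
\end{align}

\begin{remark}\label{re:same}
Although the proofs below do not depend on it, let us check that $\Gamma_\frL$ is the grading of \cite{Eld21}. There the components other than $\cH$ are
\[
\FF\bigl(x_\alpha+\sigma(x_\alpha)\bigr)+\FF\bigl(x_\beta+\sigma(x_\beta)\bigr)
\quad\text{and}\quad
\FF\bigl(x_\alpha-\sigma(x_\alpha)\bigr)+\FF\bigl(x_\beta-\sigma(x_\beta)\bigr).
\]
Here $\sigma(x)=-x^\top$, the $x_\alpha$ are root vectors, and $\{\alpha,\beta\}$ is $\{\veps_i-\veps_j,\veps_k-\veps_l\}$ or $\{\veps_i+\veps_j,\veps_k+\veps_l\}$ for a line $\{i,j,k,l\}$ with $i<j$, $k<l$. In terms of the matrix units of $M_2(\FF)$, root vectors for $\veps_i-\veps_j$ and $\veps_i+\veps_j$ are $X_{ij}(e_{11})$ and $X_{ij}(e_{12})$, which $\sigma$ sends to $X_{ij}(e_{22})$ and $X_{ij}(e_{21})$. Since $P=\{e_{11}\pm e_{22},\,e_{12}\pm e_{21}\}$, we recover \eqref{eq:components}.

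Over an algebraically closed field of characteristic $0$, \cite{Eld21} allows any automorphism $\sigma'$ with $\sigma'\vert_\cH=-\id$ in place of $\sigma$. The automorphisms fixing $\cH$ pointwise form a torus, on which $\sigma$ acts by inversion. Hence $\sigma'=\sigma\rho^2=\rho^{-1}\sigma\rho$ for some $\rho$ in this torus, and $\rho$ carries the decomposition defined by $\sigma'$ onto $\Gamma_\frL$.
\end{remark}

\section{A nonassociative triple of degrees for $D_{13}$}\label{se:D13}

Let $\frL$ be the projective plane of order three, a Steiner system $S(2,4,13)$. With the numbering of \cite{Eld21}, its lines are
\[
\begin{matrix}
\underline{\{1,2,3,4\}}&\underline{\{2,5,8,11\}}&\{3,5,9,13\}&\{4,5,10,12\}\\[3pt]
\underline{\{1,5,6,7\}}&\{2,6,9,12\}&\underline{\{3,6,10,11\}}&\{4,6,8,13\}\\[3pt]
\{1,8,9,10\}&\{2,7,10,13\}&\{3,7,8,12\}&\{4,7,9,11\}\\[3pt]
\{1,11,12,13\}&&&
\end{matrix}
\]
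Suppose that $\Gamma_\frL$ is realized as a semigroup grading. Using \eqref{eq:triangle}, and \eqref{eq:line} for the four underlined lines, we evaluate one product in two ways:
\begin{equation}\label{eq:nonassoc}
\begin{alignedat}{3}
(d_{2,5}\,d_{3,5})\,d_{5,6}&=d_{2,3}\,d_{5,6}&&=d_{4,1}\,d_{1,7}&&=d_{4,7},\\
d_{2,5}\,(d_{3,5}\,d_{5,6})&=d_{2,5}\,d_{3,6}&&=d_{8,11}\,d_{11,10}&&=d_{8,10}.
\end{alignedat}
\end{equation}
But $\{4,7,8,10\}$ is not a line, so $\cL_{4,7}^1$ and $\cL_{8,10}^1$ lie in different components, and $d_{4,7}\neq d_{8,10}$. This contradiction proves \cite[Theorems 3.2 and 3.3]{Eld21}:

\begin{theorem}\label{th:D13}
Let $\frL$ be the projective plane of order three. Over any field of characteristic not two, the set grading $\Gamma_\frL$ on the split simple Lie algebra of type $D_{13}$ has no realization as a group grading, or even as a semigroup grading.
\end{theorem}

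\begin{remark}\label{re:so10}
Only ten points occur in \eqref{eq:nonassoc}, and this yields smaller examples. Take any set of $m\geq 10$ indices containing them, and let $\frso(m)$ be the Lie algebra of skew-symmetric matrices over $\FF$ on these indices. Its subspaces $\FF(E_{ij}-E_{ji})$ multiply as the $\cL_{ij}^1$ do. Join them as in \eqref{eq:components} along the four underlined lines only. Regard each pair not contained in these lines as a line with two points, carrying a single one-dimensional component. Different lines still share at most one point, so the three cases in the proof of Proposition \ref{pr:set} apply, the bracket in the second case being zero. The computation \eqref{eq:nonassoc} is unchanged. Thus the complex simple Lie algebras of types $B_n$ and $D_n$ have non-group gradings for all $n\geq 5$.
\end{remark}

\section{Non-group gradings from larger Steiner systems}\label{se:Steiner}

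Let $\frL$ now be any Steiner system $S(2,4,n)$. The lines through a given point partition the other points into $r=(n-1)/3$ triples.

\begin{proposition}\label{pr:even}
If $r$ is even, then $\Gamma_\frL$ is a non-group grading.
\end{proposition}

\begin{proof}
Suppose that $\Gamma_\frL$ is realized in a group with neutral element $e$. By \eqref{eq:triangle}, $d_{i,j}^2\,d_{j,k}=d_{j,i}\,d_{i,k}=d_{j,k}$, so $d_{i,j}^2=e$. Put $g_1=e$ and $g_i=d_{1,i}$ for $i>1$. Then $g_i^2=e$, and \eqref{eq:triangle} gives $g_ig_j=d_{i,j}=g_jg_i$ for $i\neq j$. So \eqref{eq:line} says that $g_jg_kg_l=g_i$ for each line $\{i,j,k,l\}$. Grouping the factors other than $g_i$ according to the lines through $i$, we get
\begin{equation}\label{eq:product}
g_1g_2\cdots g_n=g_i^{\,r+1}\qquad\text{for every $i$.}
\end{equation}
As $r$ is even, the right-hand side is $g_i$, so all the $g_i$ are equal. In particular $d_{1,2}=d_{1,3}$, although $\cL_{1,2}^1$ and $\cL_{1,3}^1$ lie in different components.
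\end{proof}

Hanani \cite{Hanani} proved that, for $n\geq 4$, a Steiner system $S(2,4,n)$ exists exactly when $n\equiv 1$ or $4\pmod{12}$. In the first case $r$ is even, so Propositions \ref{pr:set} and \ref{pr:even} give \cite[Theorem 4.1]{Eld21}:

\begin{theorem}\label{th:family}
Let $n>1$ with $n\equiv 1\pmod{12}$, and let $\FF$ be a field of characteristic not two. The split simple Lie algebra of type $D_n$ over $\FF$ has a non-group grading in which one component is a Cartan subalgebra and every other component has dimension two.
\end{theorem}

\begin{remark}\label{re:twist}
The conclusion also holds for $n>4$ with $n\equiv 4\pmod{12}$, where $r$ is odd. Fix a line $\ell\in\frL$ and, for this line only, replace the components \eqref{eq:components} by the spaces $\cL_{ij}^p\oplus\cL_{kl}^{hp}$. The proof of Proposition \ref{pr:set} still applies, its last case for $\ell$ becoming
\[
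[\cL_{ij}^p\oplus\cL_{kl}^{hp},\ \cL_{jk}^q\oplus\cL_{il}^{hq}]=\cL_{ik}^{pq}\oplus\cL_{jl}^{hpq}.
\]
Suppose that this set grading is realized in a group, and let $z=\deg\cH$. Since $[\cH,\cL_{kl}^1]=\cL_{kl}^h$ is not in the component of $\cL_{kl}^1$, we have $z\neq e$. Rules \eqref{eq:triangle} and \eqref{eq:line} remain valid, except that for $\ell=\{i,j,k,l\}$ the latter becomes $d_{i,j}=z\,d_{k,l}$, that is, $g_jg_kg_l=zg_i$. The computation \eqref{eq:product} now gives $g_1\cdots g_n=z$ at a point of $\ell$, and $g_1\cdots g_n=e$ at a point outside $\ell$, a contradiction.
\end{remark}

\end{document}
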